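\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent {\LARGE\bf
Internal symmetries, generalized symmetries\\ and conservation laws of Boiti--Leon--Pempinelli system
\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We find all differential substitutions that map the (1+2)-dimensional Boiti--Leon--Pempinelli system into itself.
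Their order is not bounded, the new independent variables may depend on derivatives, and invertibility is not assumed.
Every such substitution either sends all solutions to a single one or is invertible.
The invertible ones are generated by the known point symmetries and one non-point involution, which reverses time.
For the original form of the system, the point symmetries are instead extended by an infinite dihedral group
generated by the Laplace transformation and a time reversal.
We also show that every generalized symmetry of the system is equivalent to a Lie symmetry,
and we prove the conjecture of Maltseva and Popovych on its cosymmetries and conservation-law characteristics.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Integrable systems with three independent variables often admit explicit invertible transformations that involve derivatives.
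The standard example is the shift along the two-dimensional Toda lattice,
which preserves the Davey--Stewartson system~\cite{fair1993,shab1997}.
Such transformations are usually derived from a Lax pair or a lattice, and the derivation does not tell whether other ones exist.
Complete descriptions are commonly obtained only for point or contact transformations.

We solve the problem in all orders for the Boiti--Leon--Pempinelli system
\begin{equation}\label{eq:V}
u_{ty}=(u^2-u_x)_{xy}+2v_{xxx},\quad v_t=v_{xx}+2uv_x
\end{equation}
and for its original form~\cite{boit1987}, in which $w=v_x$,
\begin{equation}\label{eq:W}
u_{ty}=(u^2-u_x)_{xy}+2w_{xx},\quad w_t=w_{xx}+2(uw)_x.
\end{equation}

Maltseva and Popovych \cite[Theorem~2]{malt2024} proved that the point-symmetry pseudogroup~$G$ of~\eqref{eq:V}
consists of the transformations
\begin{gather}\label{eq:TXY}
\tilde t=T(t),\quad \tilde x=X:=\ve|T_t|^{1/2}x+X^0(t),\quad \tilde y=Y(y),
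\\\label{eq:G}
\tilde u=\frac{X_x}{T_t}u-\frac{X_t}{2T_t},\quad \tilde v=\frac v{Y_y}+V^0(y),
\end{gather}
where $\ve=\pm1$, $Y_y\ne0$ and $T_t>0$.
They also computed the cosymmetries of~\eqref{eq:V} up to order four and conjectured that there are no others \cite[Section~B]{malt2024}.
Recently Singh~\cite{sing2026} classified the point transformations within a time-dependent generalization of~\eqref{eq:W}.
Point- or contact-symmetry pseudogroups have also been found for Nyzhnyk models~\cite{boyk2022,vinn2026}
and for the Kadomtsev--Petviashvili equation~\cite{chap2026}.
Two kinds of non-point symmetries of~\eqref{eq:W} are known.
These are the Laplace transformations, studied by Yurov~\cite{yuro1996,yuro1999},
and a time reversal that comes from the form of the system used in~\cite{paqu1990}.
Both become nonlocal when written for~\eqref{eq:V}, see \cite[Sections~7 and~8]{malt2024}.
We know of no earlier completeness result for either system that goes beyond point transformations.

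In the present paper, we replace point transformations by arbitrary differential substitutions.
The main result, Theorem~\ref{thm:V}, says that every substitution of~\eqref{eq:V} into itself,
except those sending all solutions to a single one, belongs to~$G$ or to $G\circ\mathscr K$, where
\begin{equation}\label{eq:K}
\mathscr K\colon\quad \tilde t=-t,\quad \tilde x=x,\quad \tilde y=y,\quad \tilde u=-u-\frac{v_{xx}}{v_x},\quad \tilde v=v.
\end{equation}
The involution~$\mathscr K$ is the composition of the two nonlocal transformations just mentioned, in which the nonlocal terms cancel.
From \cite[Theorem~2]{malt2024} we only use the directly verifiable fact that the transformations \eqref{eq:TXY}--\eqref{eq:G} are symmetries.

In Section~\ref{sec:Forms}, we study the Cartan forms of the system and prove an irreducibility property of its linearization.
In Section~\ref{sec:W}, this property fixes the transformation of the independent variables.
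The dependent variables are then found by a descent, each step of which is a Laplace transformation.
This gives all substitutions into~\eqref{eq:W}.
The main theorem and its consequences for discrete symmetries are derived in Section~\ref{sec:V}.
Generalized symmetries are classified in Section~\ref{sec:Gen}, and some remaining questions are posed in Section~\ref{sec:Conclusion}.
The conjecture on cosymmetries is proved in Section~\ref{sec:CL}.

The use of Laplace invariants as dependent variables is standard in the theory of the Toda lattice~\cite{shab1997,yuro1996}.
The comparison of leading coefficients in linearized equations comes from the symmetry approach to integrability~\cite{mikh1991}.
For the general notions we refer to~\cite{olve1993,vino2013}.

\section{Cartan forms of the system}\label{sec:Forms}

Let $D_t$, $D_x$ and $D_y$ be the total derivatives. Put $w:=v_x$, $z:=w-u_y$ and
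\[
H_\pm[U]:=D_t\mp D_x^2-2D_x\circ U,\quad H_\pm:=H_\pm[u],\quad
\Xi_\pm(U):=D_tU\mp D_x^2U-2UD_xU.
\]
Since $D_y\Xi_\pm(u)=H_\pm u_y$ and $H_--H_+=2D_x^2$, the system~\eqref{eq:W} is equivalent to
\begin{equation}\label{eq:Z}
H_+w=0,\quad H_-z=0,\quad u_y=w-z,
\end{equation}
and these equations imply
\begin{equation}\label{eq:Xi}
D_y\Xi_-(u)=2D_x^2w,\quad D_y\Xi_+(u)=2D_x^2z.
\end{equation}

Let $\mathcal E$ be the infinite prolongation of~\eqref{eq:V}.
The system is solved for $u_{ty}$ and $v_t$ and has no integrability conditions.
Hence $\mathcal E$ is coordinatized by $t$, $x$, $y$ and the \emph{jet coordinates}
\[
u_{ij}=D_t^iD_x^ju,\quad z_{jk}=D_x^jD_y^kz\quad(i,j,k\geqslant0),\qquad
w_{jk}=D_x^{j+1}D_y^kv\quad(j\geqslant-1,\ k\geqslant0).
\]
Omitting the $w_{-1,k}$ gives coordinates for~\eqref{eq:W}.
A \emph{function} means a smooth function of finitely many coordinates on an open subset of~$\mathcal E$.
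It is \emph{jet-free} if it depends only on $(t,x,y)$.

In proofs we argue at generic points unless otherwise stated.
That is, we shrink the domain when needed and treat the functions as a field~$\F$.
To make this literal, fix a maximal filter of nonempty open subsets of the domain and identify functions that agree on one of its members.
The set where a function is nonzero and the interior of its zero set have dense union, so the filter contains one of them.
As we may start from any open subset, a conclusion obtained in this way holds locally on a dense open subset of the domain.

For $m\geqslant-1$, let $\F_m$ consist of the functions that do not depend on $w_{jk}$ and $z_{jk}$ with $k>m$.
The \emph{level} of a function is the least~$m$ such that it belongs to~$\F_m$.
The operators $D_t$ and $D_x$ preserve each~$\F_m$.
The operator~$D_y$ maps $\F_{-1}$ to~$\F_0$ and raises every nonnegative level by exactly one.
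We will often use two elementary facts.

\begin{description}
\item[(X)]
The jet coordinates form chains $(u_{ij})_j$, $(w_{jk})_j$, $(z_{jk})_j$, along which $D_x$ is the shift.
If $F$ involves a chain, then $D_xF$ involves the successor of the last member that occurs in~$F$;
otherwise $D_xF$ does not involve this chain.
Thus $F$ is jet-free if $D_xF$ is.
A~function that involves the first member of a chain and no other member of it does not belong to $\im D_x$.
\item[(T)]
Let $c_1,\dots,c_r$ be functions such that each $D_tc_l$ is a polynomial in the $D_x^jc_{l'}$, $j\geqslant0$,
with coefficients independent of the $u_{ij}$, $i\geqslant1$.
Then no $c_l$ depends on any~$u_{ij}$.
Indeed, otherwise take the largest~$i$ such that some $c_l$ involves some~$u_{ij}$.
Then $D_tc_l$ involves $u_{i+1,j}$, and the polynomial does not.
\end{description}
Note also that a jet-free solution of $H_\pm F=0$ is zero, as the coefficient of~$u_x$ shows.

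Denote by~$\delta$ the vertical differential, i.e., the differential with respect to the jet coordinates.
The space~$M$ of Cartan forms has the $\F$-basis $\delta u_{ij}$, $\omega^+_{jk}:=\delta w_{jk}$, $\omega^-_{jk}:=\delta z_{jk}$.
Total derivatives act on~$M$ by the Leibniz rule and commute with~$\delta$.
The \emph{$u$-part} of a form is its part in the span of the~$\delta u_{ij}$.
Let $M_m$ be spanned by all $\delta u_{ij}$ and the $\omega^\pm_{jk}$ with $k\leqslant m$.

The operator~$D_y$ identifies all the quotients $M_m/M_{m-1}$, $m\geqslant0$, with a single space $N^+\oplus N^-$.
The basis of~$N^\pm$ consists of the classes~$\omega^\pm_j$ of~$\omega^\pm_{jm}$, and
\[
D_x\omega^\pm_j=\omega^\pm_{j+1},\quad D_t\omega^\pm_j=\pm\omega^\pm_{j+2}+2D_x^{j+1}(u\omega^\pm_0).
\]
For $F\in\F_m$, $m\geqslant0$, we write the class of~$\delta F$ as $\cl F_m=\cl F_m^++\cl F_m^-$.
The \emph{order} of a nonzero $\theta=\sum_jc_j\omega^\pm_j$ is the largest~$j$ with $c_j\ne0$,
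and this~$c_j$ is its \emph{leading coefficient}.
The $j$th component of $H_\pm\theta$, with absent coefficients set to zero, is
\begin{equation}\label{eq:Comp}
D_tc_j\mp D_x^2c_j-2uD_xc_j\mp2D_xc_{j-1}+2ju_xc_j+2\sum_{l>j}\binom{l+1}{j}u_{0,l+1-j}c_l.
\end{equation}
Inspecting the two highest components gives the following properties for any function~$U$.
\begin{description}
\item[(N1)] On $N^\mp$, the operator $H_\pm[U]$ raises the order by two and multiplies the leading coefficient by~$\mp2$.
\item[(N2)] If $\theta\in N^\pm$ has leading coefficient $a\ne0$ and $H_\pm[U]\theta=0$, then $U=u\mp D_x\ln|a|$.
\end{description}

Each operator $P\in\F[D_t,D_x]$ can be written uniquely as $P=A_\pm H_\pm+P_\pm$ with $P_\pm\in\F[D_x]$.
We have $H_+\delta w=2D_x(w\delta u)$ and $H_-\delta z=2D_x(z\delta u)$. Therefore
\begin{equation}\label{eq:Sharp}
D_y(P\delta u)=P^\sharp\delta u+P_+\delta w-P_-\delta z,\qquad
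P^\sharp:=P_y+2A_+D_x\circ w-2A_-D_x\circ z,
\end{equation}
where $P_y$ is obtained by applying~$D_y$ to the coefficients of~$P$.
We give $D_t$ and~$D_x$ the weights 2 and~1 and write them as $\tau$ and~$\xi$ in symbols.

\begin{lemma}\label{lem:Dy}
If $D_yF-\lambda(w+z)\in\F_{-1}$ for a function~$F$ and a constant~$\lambda$, then $\lambda=0$ and $F$ is jet-free.
\end{lemma}

\begin{proof}
Comparing levels gives $F\in\F_{-1}$.
Hence $\delta F=P\delta u$, where the coefficients of $P$, $A_\pm$ and~$P_\pm$ belong to~$\F_{-1}$.
Since $D_yF=\p_yF+P_+w-P_-z$, we have $P_\pm=\pm\lambda$ and $D_yF=\p_yF+\lambda(w+z)$.
Applying~$\delta$ and taking $u$-parts, we get $P^\sharp=\p_yP$.
In terms of the symmetric expression
$F''(\varphi,\chi):=\sum F_{u_{ij}u_{i'j'}}(D_t^iD_x^j\varphi)(D_t^{i'}D_x^{j'}\chi)$, this reads
\[
F''(w-z,\varphi)+2A_+D_x(w\varphi)-2A_-D_x(z\varphi)=0\quad\mbox{for all }\varphi.
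\]
The coefficients of this operator in~$\varphi$ are linear forms in the $w_{j0}$ and $z_{j0}$ over~$\F_{-1}$.
Its $w$-part and $z$-part thus vanish separately,
\[
F''(w,\varphi)+2A_+D_x(w\varphi)=0,\quad F''(z,\varphi)+2A_-D_x(z\varphi)=0.
\]
Take $\varphi=z$ in the first identity and $\varphi=w$ in the second one.
This gives $R(wz)=0$ for $R:=(A_+-A_-)D_x$.

Suppose that $R\ne0$, and let $r(\tau,\xi)$ be its principal symbol, of weight~$k$.
For $i+j=k$, the coefficient of $w_{i0}z_{j0}$ in $R(wz)$ equals that of $p^iq^j$ in the polynomial $r(p^2-q^2,p+q)$.
This polynomial is nonzero since $p^2-q^2$ and $p+q$ are algebraically independent, a contradiction.
Thus $A_+=A_-$, and $2\lambda=A_+(H_--H_+)=2A_+D_x^2$.
It follows that $A_+=0$, $\lambda=0$ and $P=0$.
\end{proof}

The next lemma is the irreducibility property mentioned in the introduction.

\begin{lemma}\label{lem:Irr}
Let $\theta\in M$ be nonzero. Then
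{\rm(a)}~$D_y^k\theta\notin M_{-1}$ for some $k\geqslant0$, and
{\rm(b)}~$D_t^k\theta$ has a nonzero $u$-part for some $k\geqslant0$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal I$ be the $\F$-space of operators~$P$ such that $D_y^k(P\delta u)\in M_{-1}$ for all~$k$.
By~\eqref{eq:Sharp}, $P_\pm=0$ and $P^\sharp\in\mathcal I$ for $P\in\mathcal I$.
Suppose that $\mathcal I\ne\{0\}$.
Order the monomials $D_t^iD_x^j$ lexicographically by $(i,j)$ and choose a monic $P\in\mathcal I$ with the least leading monomial.
All monomials of~$P^\sharp$ are smaller, so $P^\sharp=0$.

Let $p_0$ and~$p_1$ be the homogeneous parts of~$P$ of the highest weight and of the weight one less.
Since $P=A_+H_+=A_-H_-$, we have $p_0=(\tau^2-\xi^4)r$ for a nonzero polynomial~$r$.
The two highest homogeneous parts of the equation $P^\sharp=0$ give
\[
D_yr=0,\quad D_yp_1+2\xi r\big((w-z)\tau+(w+z)\xi^2\big)=0,
\]
where $D_y$ acts on coefficients.
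Let $c\tau^i\xi^j$ be the nonzero term of~$r$ with the least~$i$.
Then $D_yc=0$, and the coefficient of $\tau^i\xi^{j+3}$ shows that $w+z\in\im D_y$.
This contradicts Lemma~\ref{lem:Dy}.

(b) The argument is a version of the Kalman rank test from control theory, with $\delta u$ as the control.
Fix $m\geqslant0$, and let $\mathcal T$ consist of the forms $\theta\in M_m$ such that all $D_t^k\theta$ have zero $u$-parts.
It is an $\F$-space invariant under $D_t$ and~$D_x$.
For a nonzero $\theta\in\mathcal T$, let $n$ be the largest first index of the forms $\omega^\pm_{jk}$ occurring in~$\theta$.
Let $a$ and~$b$ be the rows of the coefficients of $\omega^+_{nk}$ and $\omega^-_{nk}$, $k=0,\dots,m$.
The operator~$D_x$ raises~$n$ and preserves $(a,b)$.
Hence we can assume $n\geqslant0$, and the pairs $(a,b)$ together with $(0,0)$ form an $\F$-space~$\Sigma$.

The system implies
\[
D_t\omega^\pm_{jk}=\pm\omega^\pm_{j+2,k}+\sum_l\Gamma^\pm_{kl}\omega^\pm_{j+1,l}+2e^\pm_k\,\delta u_{0,j+1}+\cdots,
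\qquad e^+_k:=w_{0k},\quad e^-_k:=z_{0k}.
\]
Here the matrices~$\Gamma^\pm$ do not depend on~$j$, and their entries involve only $u$, $w_{0l}$ and~$z_{0l}$.
The dots stand for multiples of the $\omega^\mp_{j+1,l}$ and of the $\omega^+_{il}$, $\omega^-_{il}$, $\delta u_{0i}$ with $i\leqslant j$.
Thus $D_t$ replaces $(a,b)$ by $(a,-b)$, and so $\Sigma=\Sigma^+\times\Sigma^-$ for two spaces of rows.
The coefficient of $\delta u_{0,n+1}$ in $D_t\theta$ gives $ae^++be^-=0$.

If $b=0$, then $(D_t-D_x^2)\theta$ contains no forms with first index $n+2$,
and the row of the coefficients of $\omega^+_{n+1,k}$ in it is $a\Gamma^+-2D_xa$.
Hence $\Sigma^+$ is closed under $a\mapsto a\Gamma^+-2D_xa$.
Consequently, if $\Sigma^+$ annihilates a column~$e$, it also annihilates $(D_x+\frac12\Gamma^+)e$.
It therefore annihilates all the columns $(D_x+\frac12\Gamma^+)^je^+$, $j=0,\dots,m$.
The $k$th entry of the $j$th column is $w_{jk}$ plus a function of the $u_{0i}$, $w_{il}$, $z_{il}$ with $i<j$.
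These $(m+1)^2$ entries are functionally independent, so their determinant is nonzero and $\Sigma^+=\{0\}$.
Using $D_t+D_x^2$, we obtain $\Sigma^-=\{0\}$ in the same way.
Thus $\mathcal T=\{0\}$.
\end{proof}

\section{Substitutions into the original form of the system}\label{sec:W}

Let $T$, $X$ and $Y$ be functions whose total Jacobian with respect to $(t,x,y)$ vanishes nowhere.
Denote by $\tilde D_t$, $\tilde D_x$, $\tilde D_y$ the linear combinations of $D_t$, $D_x$, $D_y$ that are dual to $(T,X,Y)$.
A~tuple of functions $(T,X,Y,U,V)$ is a \emph{differential substitution of~\eqref{eq:V} into itself}
if $(U,V)$ satisfies~\eqref{eq:V} with these operators as derivatives.
Substitutions $(T,X,Y,U,W)$ of~\eqref{eq:V} into~\eqref{eq:W} are defined likewise.
They include the substitutions of~\eqref{eq:W} into itself, whose components do not involve the~$w_{-1,k}$.
An \emph{internal symmetry} is a substitution of a system into itself that is locally inverted by another such substitution.

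Given a substitution, we associate with each function~$F$ the Cartan form
\[
\theta_F:={\rm d}F-(\tilde D_tF)\,{\rm d}T-(\tilde D_xF)\,{\rm d}X-(\tilde D_yF)\,{\rm d}Y.
\]
The map $F\mapsto\theta_F$ is a derivation commuting with $\tilde D_t$, $\tilde D_x$ and~$\tilde D_y$.
It equals~$\delta$ if $T$, $X$ and~$Y$ are jet-free.
We call a substitution \emph{constant} if the forms associated with its two dependent components vanish.
Locally this means that these components are a fixed solution evaluated at $(T,X,Y)$.
Any solution and any $T$, $X$, $Y$ with nonzero total Jacobian give such a substitution.

The known symmetries of~\eqref{eq:Z} are those induced by~$G$, the time reversal
and the Laplace transformation with its inverse,
\begin{align*}
\mathscr J\colon\ &(t,u,w,z)\mapsto(-t,-u,z,w),\\
\mathscr L\colon\ &(u,w,z)\mapsto(u+D_x\ln|w|,\ 2w-z+D_xD_y\ln|w|,\ w),\\
\mathscr L^{-1}=\mathscr J\mathscr L\mathscr J\colon\ &(u,w,z)\mapsto(u-D_x\ln|z|,\ z,\ 2z-w+D_xD_y\ln|z|).
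\end{align*}
The invariance under~$\mathscr J$ is obvious.
For $\tilde u=u+D_x\ln|w|$, the equation $H_+w=0$ implies $H_-[\tilde u]w=0$ and $\Xi_+(\tilde u)=\Xi_-(u)$.
Together with~\eqref{eq:Xi}, this gives the invariance under~$\mathscr L$.

We write $\mathscr L^n(u,w,z)=(u_n,h_n,h_{n-1})$, $n\in\mathbb Z$, so that $u_0=u$, $h_0=w$, $h_{-1}=z$ and
\begin{equation}\label{eq:Toda}
u_{n+1}=u_n+D_x\ln|h_n|,\quad h_{n+1}-2h_n+h_{n-1}=D_xD_y\ln|h_n|.
\end{equation}
By induction, for $n\geqslant0$ the functions $h_n$ and $h_{-1-n}$ have level~$n$,
with $\cl{h_n}_n\in N^+$ and $\cl{h_{-1-n}}_n\in N^-$.
Hence all $u_n$ and~$h_n$ are well-defined nonzero rational functions of the jet coordinates.
The level of~$u_n$ is $|n|-1$, and the forms~$\delta u_n$ are nonzero and pairwise distinct.

\begin{lemma}\label{lem:TXY}
Let $(T,X,Y,U,W)$ be a substitution of~\eqref{eq:V} into~\eqref{eq:W}.
If $\theta_U=0$, then $\theta_W=0$.
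If $\theta_U\ne0$, then at generic points $(T,X,Y)$ has the form~\eqref{eq:TXY} with $T_tY_y\ne0$.
\end{lemma}

\begin{proof}
Put $Z:=W-\tilde D_yU$ and $\tilde H_\pm:=\tilde D_t\mp\tilde D_x^2-2\tilde D_x\circ U$.
The equations~\eqref{eq:Z} imply
\begin{equation}\label{eq:Theta}
\tilde H_+\theta_W=2\tilde D_x(W\theta_U),\quad
\tilde H_-\theta_Z=2\tilde D_x(Z\theta_U),\quad
\tilde D_y\theta_U=\theta_W-\theta_Z.
\end{equation}
We use two degree functions on~$M$ with values in the lexicographically ordered group~$\mathbb Z^2$.
Both degrees of the zero form are~$-\infty$.

For $\theta\notin M_{-1}$, let $\deg\theta$ be the largest pair $(k,j)$ such that $\omega^+_{jk}$ or $\omega^-_{jk}$ occurs in~$\theta$.
The coefficients of these two forms constitute the \emph{leading pair} of~$\theta$.
The operator~$D_y$ adds $(1,0)$ to the degree and preserves the leading pair.
By Lemma~\ref{lem:Irr}(a), we can extend both notions to all nonzero forms by passing to $D_y^l\theta$ with large~$l$ and subtracting $(l,0)$ from the degree.
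The Leibniz rule shows that leading pairs behave in the usual way under addition and under multiplication by functions.
The operator~$D_x$ adds $(0,1)$ and preserves the leading pair.
The operator~$D_t$ adds $(0,2)$ and changes the sign of its second entry.

Thus each nonzero linear combination of $D_t$, $D_x$ and~$D_y$ adds exactly one of $(0,1)$, $(0,2)$, $(1,0)$ to the degree.
In particular, it is injective on~$M$.
If $\theta_U=0$, then \eqref{eq:Theta} gives $\theta_W=\theta_Z$ and $\tilde D_x^2\theta_W=0$, so $\theta_W=0$.

Let $\theta_U\ne0$, and let $d_t$, $d_x$, $d_y$ be the increments of the degree under $\tilde D_t$, $\tilde D_x$, $\tilde D_y$.
If $d_t\ne2d_x$, then $\tilde H_\pm$ adds exactly $\max(d_t,2d_x)$.
If $d_t=2d_x$, then
\begin{equation}\label{eq:Dab}
\tilde D_x=bD_x,\quad \tilde D_t=aD_t+b'D_x,\quad ab\ne0.
\end{equation}
In this case $\tilde H_\pm$ multiplies the leading pair by $\mathop{\rm diag}(a\mp b^2,-a\mp b^2)$,
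and it adds exactly $2d_x$ unless $|a|=b^2$.
Outside this exceptional case, the first two equations in~\eqref{eq:Theta} show that
$\deg\theta_W$ and $\deg\theta_Z$ do not exceed $\deg\theta_U-d_x$.
This contradicts the third equation.
Hence \eqref{eq:Dab} holds with $|a|=b^2$.

For a form~$\theta$ with nonzero $u$-part, let $\deg'\theta$ be the largest pair $(i,j)$ such that $\delta u_{ij}$ occurs in~$\theta$.
The operator~$D_t$ adds $(1,0)$ to~$\deg'$.
By Lemma~\ref{lem:Irr}(b), we can extend $\deg'$ to all nonzero forms by passing to $D_t^l\theta$ with large~$l$.
Multiplication by a nonzero function preserves $\deg'$, and $D_x$ adds $(0,1)$.
The operator~$D_y$ does not increase $\deg'$, in view of~\eqref{eq:Sharp} and since it preserves the span of the~$\omega^\pm_{jk}$.

By~\eqref{eq:Dab}, $\tilde H_\pm$ adds exactly $(1,0)$ to~$\deg'$.
Hence \eqref{eq:Theta} implies that $\deg'\theta_W$, $\deg'\theta_Z$ and $\deg'\tilde D_y\theta_U$ are less than $\deg'\theta_U$.
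It follows that $\tilde D_y$ contains neither $D_t$ nor~$D_x$.
The duality between the operators and $(T,X,Y)$ now gives
\[
D_xT=D_yT=0,\quad D_xY=D_tY=0,\quad D_yX=0,\quad (D_xX)^2=b^{-2}=|a|^{-1}=|D_tT|.
\]
In view of~(X), these equations integrate to~\eqref{eq:TXY}.
\end{proof}

\begin{lemma}\label{lem:Descent}
Let functions $U$, $W$ and $Z$ satisfy
\begin{equation}\label{eq:UWZ}
H_+[U]W=0,\quad H_-[U]Z=0,\quad D_yU=W-Z,
\end{equation}
and let $U$ not be jet-free.
Then at generic points $(U,W,Z)=(u_n,h_n,h_{n-1})$ for some $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
The identities~\eqref{eq:Xi} hold for $(U,W,Z)$.
If $W=0$ or $Z=0$, they give $D_yH_\mp[U]\delta U=0$, respectively.
This is impossible, since the degrees $\deg$ and $\deg'$ show that $D_y$ and $H_\mp[U]$ are injective on~$M$.
Hence $WZ\ne0$, and both $\mathscr L$ and $\mathscr L^{-1}$ can be applied to $(U,W,Z)$.
The first components of the resulting triples are not jet-free.
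Otherwise the entire new triple would be jet-free by Lemma~\ref{lem:TXY}, and so would be~$U$.

Let $m$ be the level of~$U$, and let $k\geqslant m+1$ be the least number with $W,Z\in\F_k$.
Applying~$\delta$ to~\eqref{eq:UWZ}, we get
\begin{equation}\label{eq:Lin}
H_+[U]\delta W=2D_x(W\delta U),\quad H_-[U]\delta Z=2D_x(Z\delta U),
\end{equation}
and thus $H_+[U]\cl W_k=H_-[U]\cl Z_k=0$.
By~(N1), $\cl W_k\in N^+$ and $\cl Z_k\in N^-$. Therefore
\begin{equation}\label{eq:Top}
\cl W_k=\cl{D_yU}_k^+,\quad \cl Z_k=-\cl{D_yU}_k^-.
\end{equation}
Both right-hand sides vanish if $k>m+1$, so $k=m+1$.
We proceed by induction on~$m$.

\medskip\noindent{\bf I.}\ Let $m=-1$ and $\delta U=P\delta u$.
Then $\cl W_0=P_+\omega^+_0$ and $\cl Z_0=P_-\omega^-_0$.
By Lemma~\ref{lem:Dy}, at least one of $P_+$ and~$P_-$ is nonzero.
Fix the corresponding sign and write
\[
P_\pm\omega^\pm_0=a\theta,\quad \theta=\sum_{j=0}^nc_j\omega^\pm_j,\quad c_n=1,\quad a,c_j\in\F_{-1}.
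\]
By~(N2), $U=u\mp D_x\ln|a|$.
Hence $a^{-1}H_\pm[U]\circ a=H_\pm-s$ for some function~$s$, and $H_\pm\theta=s\theta$.
By~\eqref{eq:Comp}, the $n$th component of this equation is $s=2nu_x\mp2D_xc_{n-1}$.
The components with $j<n$ then form a system to which (T) applies, so all $c_j$ are jet-free.
If $n\geqslant1$, the zeroth component contains the term $2u_{0,n+1}$ and no other term with this coordinate.
Thus $n=0$ and $P_\pm=a$.

Write $\delta\ln|a|=Q\delta u$. Then $P=1\mp D_xQ$, so $a=P_\pm=1\mp D_xQ_\pm$.
This forces $Q_\pm=0$ and $a=1$, i.e., $U=u$.
The function $W-w=Z-z$ is now annihilated by both $H_+$ and~$H_-$, and hence by~$D_x^2$.
It is therefore jet-free, and thus zero.

\medskip\noindent{\bf II.}\ Let $m\geqslant0$.
Then $\cl{D_yU}_{m+1}=\cl U_m$, and \eqref{eq:Top} gives $H_\pm[U]\cl U_m^\pm=0$.

Suppose that both $\cl U_m^+$ and $\cl U_m^-$ are nonzero, with leading coefficients $a,b\in\F_m$.
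By~(N2),
\[
U=u-D_x\ln|a|=u+D_x\ln|b|,
\]
so $c:=ab$ is jet-free and nonzero.
The leading coefficients of $\cl{\ln|a|}_m^+$ and $\cl{\ln|b|}_m^-$ are $-a$ and~$b$.
This means that $\p a/\p p=-a^2$ and $\p b/\p q=b^2$ for some coordinates $p=w_{jm}$ and $q=z_{j'm}$.
The function $R:=1/a=b/c$ then satisfies $R_p=1$ and $R_q=cR^2$.
Cross-differentiation gives $2cR=0$, a contradiction.

Suppose that $\cl U_m^-=0$, and let $a$ be the leading coefficient of~$\cl U_m^+$.
Then $U=u-D_x\ln|a|$, and $Z\in\F_m$ by~\eqref{eq:Top}.
The second equation in~\eqref{eq:Lin} gives $H_-[U]\cl Z_m^+=2D_x(Z\cl U_m^+)$.
By~(N1), the leading coefficient of $\cl Z_m^+$, and thus of $\cl{D_x^2Z}_m^+$, is~$aZ$.

On the other hand, $D_y\Xi_+(U)=2D_x^2Z\in\F_m$, so $\Xi_+(U)\in\F_{m-1}$.
The total $y$-derivative of a function from~$\F_{m-1}$ is affine in the $w_{jm}$ and~$z_{jm}$ with coefficients in~$\F_{m-1}$.
Hence $aZ\in\F_{m-1}$.
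The first component of $\mathscr L^{-1}(U,W,Z)$ is
\[
U-D_x\ln|Z|=u-D_x\ln|aZ|\in\F_{m-1},
\]
and the induction hypothesis applies to this triple.

Finally, suppose that $\cl U_m^+=0$, and let $b$ be the leading coefficient of~$\cl U_m^-$.
Then $U=u+D_x\ln|b|$ and $W\in\F_m$.
By~\eqref{eq:Lin} and~(N1), the leading coefficient of $\cl W_m^-$ is~$-bW$.
The identity $D_y\Xi_-(U)=2D_x^2W$ implies $bW\in\F_{m-1}$ as above.
The first component of $\mathscr L(U,W,Z)$ is $u+D_x\ln|bW|\in\F_{m-1}$, which completes the induction.
\end{proof}

From now on, $\kappa:=0$ if $T_t>0$ and $\kappa:=1$ if $T_t<0$.

\begin{theorem}\label{thm:W}
A nonconstant differential substitution of~\eqref{eq:V} into~\eqref{eq:W} with connected domain
is given, locally and for a unique $n\in\mathbb Z$, by~\eqref{eq:TXY} with $T_tY_y\ne0$ and by
\begin{equation}\label{eq:WResult}
\tilde u=\frac{X_x}{T_t}u_n-\frac{X_t}{2T_t},\quad \tilde w=\frac{h_{n-\kappa}}{X_xY_y}
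\end{equation}
wherever the rational functions $u_n$ and $h_{n-\kappa}$ are defined.
Conversely, all these transformations are internal symmetries of~\eqref{eq:W}.
In particular, they exhaust the nonconstant substitutions of~\eqref{eq:W} into itself.
\end{theorem}

\begin{proof}
Let $\Psi$ be the transformation~\eqref{eq:TXY}, \eqref{eq:WResult} with $n=0$.
It is induced by an element of~$G$ if $T_t>0$, and it is such a transformation composed with~$\mathscr J$ if $T_t<0$.
The transformation with general~$n$ is $\Psi\circ\mathscr L^n$. This proves the converse claim.

Let $\Phi$ be a substitution with connected domain~$O$.
Near a generic point where $\theta_U\ne0$, Lemma~\ref{lem:TXY} provides a~$\Psi$ such that $\Psi^{-1}\circ\Phi$ preserves $t$, $x$ and~$y$.
Lemma~\ref{lem:Descent} then gives $\Phi=\Psi\circ\mathscr L^n$.
Denote by~$O_n$ the set of points near which $\Phi$ has this form, and by~$O_\infty$ the interior of the zero set of~$\theta_U$.
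The union of these open sets is dense in~$O$.
Only finitely many of them are nonempty, since $\Phi$ has finite order and $u_n$ has level $|n|-1$.

We claim that their closures in~$O$ are pairwise disjoint.
Let a point~$o$ lie in the closures of $O_n$ and~$O_{n'}$, where $n\in\mathbb Z$ and $n'\ne n$.
By continuity, the total Jacobian at~$o$ equals $D_tT\,D_xX\,D_yY$, so the form $\vartheta:=(D_tT/D_xX)\theta_U$ is smooth near~$o$.
It coincides with $\vartheta_n:=\delta u_n$ on~$O_n$, and with $\vartheta_{n'}$ on~$O_{n'}$, where $\vartheta_\infty:=0$.
Let $B$ be a common polynomial denominator of $\vartheta_n$ and~$\vartheta_{n'}$.
Both $B\vartheta-B\vartheta_n$ and $B\vartheta-B\vartheta_{n'}$ vanish to infinite order at~$o$.
Hence so does the nonzero polynomial form $B(\vartheta_n-\vartheta_{n'})$, which is impossible.

Since $O$ is connected, exactly one of the sets is nonempty, and it is dense.
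If it is~$O_\infty$, then $\Phi$ is constant by Lemma~\ref{lem:TXY}.
Otherwise the differential equations that characterize~\eqref{eq:TXY}, as well as the equalities~\eqref{eq:WResult}, extend from~$O_n$ by continuity.
\end{proof}

\section{Pseudogroup of internal symmetries}\label{sec:V}

\begin{theorem}\label{thm:V}
A differential substitution of the Boiti--Leon--Pempinelli system~\eqref{eq:V} into itself with connected domain
is either constant or, near every point of its domain, of the form
\begin{gather*}
\tilde t=T(t),\quad \tilde x=X=\ve|T_t|^{1/2}x+X^0(t),\quad \tilde y=Y(y),\\
\tilde u=\frac{X_x}{T_t}\left(u+\kappa\frac{v_{xx}}{v_x}\right)-\frac{X_t}{2T_t},\quad
\tilde v=\frac v{Y_y}+V^0(y).
\end{gather*}
Here $T$, $X^0$, $Y$ and $V^0$ are smooth functions with $T_tY_y\ne0$, and $\ve=\pm1$.
If $T_t>0$, then $\kappa=0$ and the term with~$\kappa$ is absent.
If $T_t<0$, then $\kappa=1$ and $v_x\ne0$ on the domain.
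Conversely, all these transformations are internal symmetries of~\eqref{eq:V}.
\end{theorem}

\begin{proof}
The involution~\eqref{eq:K} induces $\mathscr J\circ\mathscr L$ on $(u,w,z)$, so it preserves the first equation of~\eqref{eq:V}.
It preserves the second one since $v_{xx}+2\tilde uv_x=-v_{xx}-2uv_x=-v_t$.
The listed transformations constitute $G\cup G\circ\mathscr K$, and hence they are internal symmetries.

Let $(T,X,Y,U,V)$ be a substitution. Setting $W:=\tilde D_xV$ gives a substitution into~\eqref{eq:W}.
If the latter is constant, then $\tilde D_x\theta_V=0$.
As $\tilde D_x$ is injective on~$M$, the former is constant as well.
Otherwise Theorem~\ref{thm:W} applies and gives $h_{n-\kappa}=D_x(Y_yV)$.

By~\eqref{eq:Toda}, $h_k-h_{k-1}\equiv u_y$ modulo $\im D_x$ for every~$k$.
Since $w=D_xv$, we get $h_k\equiv w+ku_y\equiv-kz$.
By~(X), $z\notin\im D_x$. Hence $n=\kappa$, and $U$ has the stated form.
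For $\kappa=1$, the smoothness of~$U$ excludes the points with $v_x=0$.

Moreover, $D_x(V-v/Y_y)=0$, so $V=v/Y_y+V^0(t,y)$.
Both $V$ and $v/Y_y$ satisfy the second equation of~\eqref{eq:V}, which is linear in~$v$, with the same coefficient~$U$.
Therefore $V^0_t=0$.
\end{proof}

\begin{corollary}
Every nonconstant differential substitution of~\eqref{eq:V} or of~\eqref{eq:W} into itself with connected domain is invertible near generic points.
The pseudogroup of internal symmetries of~\eqref{eq:V} is generated by $G$ and~$\mathscr K$,
and its point elements are exactly those of~$G$.
\end{corollary}

\begin{corollary}
Modulo the point symmetries with $T_t>0$, $X_x>0$ and $Y_y>0$,
the internal symmetries of~\eqref{eq:V} form the group $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_2$.
Those of~\eqref{eq:W} form the group $\mathrm D_\infty\times\mathbb Z_2\times\mathbb Z_2$,
where the infinite dihedral group~$\mathrm D_\infty$ is generated by $\mathscr L$ and~$\mathscr J$.
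\end{corollary}

\begin{proof}
The class of a symmetry is determined by the signs of $T_t$, $X_x$ and~$Y_y$ and, for~\eqref{eq:W}, by the integer~$n$.
The signs are multiplicative, $\mathscr L$ commutes with the transformations induced by~$G$,
and $\mathscr J\mathscr L\mathscr J=\mathscr L^{-1}$.
\end{proof}

As in \cite[Remark~5]{malt2024}, we identify here each discrete symmetry with its restrictions.

\begin{remark}
The dispersive long-wave form of the system studied in~\cite{paqu1990} is obtained from~\eqref{eq:W}
by the invertible substitution $\breve u=-2u$, $\breve w=2(w+z)-1$.
In these variables, \eqref{eq:WResult} is a point transformation if and only if $n=0$.
Hence that form has exactly three independent discrete point symmetries, which change the signs of $t$, $x$ and~$y$, respectively.
This confirms the expectation stated in \cite[Section~7]{malt2024}.
\end{remark}

\begin{remark}
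The automatic invertibility is not inherited by reductions.
The Burgers equation $u_t=u_{xx}+2uu_x$, which is a reduction of~\eqref{eq:V},
is mapped into itself by the nonconstant and noninvertible substitution $\tilde u=u+u_x/u$.
\end{remark}

\section{Generalized symmetries}\label{sec:Gen}

A generalized symmetry need not generate a flow of differential substitutions,
so the infinitesimal problem requires a separate argument.

\begin{lemma}\label{lem:Lax}
Let $\theta\in N^\pm$ satisfy $H_\pm\theta=D_x(\rho\,\omega^\pm_0)$, where $\rho$ does not depend on the~$u_{ij}$.
Then $\rho\in\im D_x$. If $\rho=0$, then $\theta=\alpha(y)\omega^\pm_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Comp} and~(T), the coefficients~$c_j$ of~$\theta$ do not depend on the~$u_{ij}$.
Suppose that $\theta$ has order $n\geqslant1$.
The $(n+1)$th component of the equation gives $D_xc_n=0$.
In the $n$th component, $u_x$ then occurs only in the nonzero term $2nu_xc_n$, a contradiction.
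Thus $c_j=0$ for $j\geqslant1$, and the first component reads $\rho=\mp2D_xc_0$.

If $\rho=0$, then $c_0=c_0(t,y)$, and the zeroth component is $D_tc_0=\pm2D_xc_{-1}$.
For the lower sign, $c_{-1}$ is absent.
For the upper sign, $c_{-1}$ is jet-free by~(X), and the component with $j=-1$ is $H_+c_{-1}=0$, so $c_{-1}=0$.
In both cases $D_tc_0=0$.
\end{proof}

\begin{theorem}\label{thm:Gen}
The characteristics of generalized symmetries of~\eqref{eq:V}, restricted to~$\mathcal E$, are locally exhausted by the pairs
\begin{equation}\label{eq:Lie}
\begin{split}
&U=fu_t+\left(\tfrac12f_tx+g\right)u_x+\tfrac12f_tu+\tfrac14f_{tt}x+\tfrac12g_t+\alpha u_y,\\
&V=fv_t+\left(\tfrac12f_tx+g\right)v_x+(\alpha v)_y+\beta,
\end{split}
\end{equation}
where $f=f(t)$, $g=g(t)$, $\alpha=\alpha(y)$ and $\beta=\beta(y)$.
Those of~\eqref{eq:W} are the corresponding pairs $(U,D_xV)$.
Thus every generalized symmetry of either system is equivalent to a Lie symmetry.
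\end{theorem}

\begin{proof}
The pairs~\eqref{eq:Lie} are the characteristics of the generators of~$G$.
For an arbitrary characteristic, put $W:=D_xV$ and $Z:=W-D_yU$. Then
\begin{equation}\label{eq:Det}
H_+W=2D_x(wU),\quad H_-Z=2D_x(zU),\quad D_yU=W-Z.
\end{equation}
These are also the determining equations for~\eqref{eq:W}.
If $U=W=0$, the determining equations for~\eqref{eq:V} reduce to $D_xV=D_tV=0$, i.e., $V=\beta(y)$.
It thus suffices to reduce each solution of~\eqref{eq:Det} to zero by subtracting Lie symmetries.

Let $m$ be the level of~$U$, and let $k\geqslant m+1$ be the least number with $W,Z\in\F_k$.
By~\eqref{eq:Det}, $H_+\cl W_k$ and $H_-\cl Z_k$ vanish if $k\geqslant1$,
and they equal $2D_x(U\omega^+_0)$ and $2D_x(U\omega^-_0)$ if $k=0$.
As before, (N1) implies \eqref{eq:Top} and $k=m+1$.

\medskip\noindent{\bf I.}\ Let $m\geqslant0$.
Lemma~\ref{lem:Lax} with $\rho=0$ gives
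\[
U=\alpha^+w_{0m}-\alpha^-z_{0m}+U',\quad W=\alpha^+w_{0,m+1}+W',
\]
where $\alpha^\pm=\alpha^\pm(y)$ are not both zero, $U'\in\F_{m-1}$ and $W'\in\F_m$.
Subtracting $\alpha^+D_y^{m+1}(H_+w)=0$ from the first equation in~\eqref{eq:Det}, we get $H_+W'=2D_xR$ with
\[
R:=wU-\alpha^+\big(D_y^{m+1}(uw)-uw_{0,m+1}\big).
\]
For $m=0$ we have $R=(\alpha^+-\alpha^-)wz+wU'$, and for $m\geqslant1$
\[
R\equiv(\alpha^+-\alpha^-)wz_{0m}-(m+1)\alpha^+(w-z)w_{0m}\pmod{\F_{m-1}}.
\]
In both cases $H_+\cl{W'}_m^-=2(\alpha^+-\alpha^-)D_x(w\omega^-_0)$.
By~(N1), the left-hand side is zero or has order at least two. Hence $\alpha^+=\alpha^-\ne0$.

If $m\geqslant1$, then $H_+\cl{W'}_m^+=D_x(\rho\,\omega^+_0)$ with $\rho=-2(m+1)\alpha^+(w-z)$.
By~(X), $\rho\notin\im D_x$, which contradicts Lemma~\ref{lem:Lax}.
Thus $m=0$ and $U=\alpha^+u_y+U'$.
Subtracting a Lie symmetry, we can assume $m=-1$.

\medskip\noindent{\bf II.}\ Let $m=-1$ and $\delta U=P\delta u$.
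By~\eqref{eq:Top}, $W=P_+w+W^0$ and $Z=P_-z+Z^0$ with $W^0,Z^0\in\F_{-1}$.
The terms of~\eqref{eq:Det} that are free of the $w_{j0}$ and~$z_{j0}$ give $H_+W^0=H_-Z^0=0$ and $\p_yU=W^0-Z^0$.
By~(T), $W^0$ and~$Z^0$ are jet-free, and hence zero.
So $U$ and the coefficients of $P_+=\sum_{j=0}^nc_jD_x^j$ do not depend on~$y$.

We expand the equation $H_+(P_+\omega^+_0)=2D_x(U\omega^+_0)$ using~\eqref{eq:Comp}.
We may take $n\geqslant2$ by allowing $c_n=0$.
The components $n+1$ and~$n$ give
\[
c_n=f(t),\quad c_{n-1}=nfu+\tfrac12f_tx+g(t).
\]
If $n\geqslant3$, the component $n-1$ says that $2D_xc_{n-2}$ equals $nfu_{10}$ plus a function of $t$, $x$ and the~$u_{0j}$.
Then $f=0$ by~(X). Hence we can take $n=2$.

The Lie symmetry~\eqref{eq:Lie} with these $f$ and~$g$ and with $\alpha=0$ has the same $c_2$ and~$c_1$.
After subtracting it, $P_+=c_0$.
The components 1 and~0 become $U=-D_xc_0$ and $D_tc_0+D_x^2c_0-2uD_xc_0=0$.
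By~(T), $c_0$ is jet-free, and the coefficient of~$u$ gives $D_xc_0=0$.
Thus $U=0$, $P=0$ and $W=Z=0$.

\medskip
We have obtained~\eqref{eq:Lie} locally on a dense open set.
The parameters are expressed through the characteristic by
$f=\p U/\p u_{10}$, $g=\p U/\p u_{01}-\frac12f_tx$ and $\alpha=\p U/\p w_{00}$, with $\beta$ the remainder in~$V$.
Hence the representation extends to the entire domain by continuity.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

Theorems~\ref{thm:W} and~\ref{thm:V} describe all local transformations of the systems~\eqref{eq:V} and~\eqref{eq:W} into themselves.
Point symmetries, Laplace transformations and the time reversal account for all the nonconstant ones.
By Theorem~\ref{thm:Gen}, any higher flow of the associated hierarchy is necessarily nonlocal in both sets of variables.

Our results do not cover transformations that require further potentials or eigenfunctions of the Lax pair,
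such as the Darboux transformations from~\cite{yuro1999}.
In particular, it remains to treat the form of the system with the potential~$q$, $q_y=w$, which is used in that paper.
It would also be interesting to know whether analogues of Lemma~\ref{lem:Irr} hold for
the Davey--Stewartson, Nyzhnyk and Kadomtsev--Petviashvili equations,
and whether all nonconstant substitutions of these equations into themselves are invertible.

\appendix

\section{Conservation laws}\label{sec:CL}

A cosymmetry of~\eqref{eq:V} is a pair of functions $(\lambda,\mu)$ on~$\mathcal E$ annihilated by the adjoint of the linearized system.
This is what is called a reduced cosymmetry in~\cite{malt2024}.
The following assertion was conjectured in \cite[Section~B]{malt2024}, where it was checked up to order four.

\begin{theorem}\label{thm:Cosym}
The cosymmetries of~\eqref{eq:V} of arbitrary order are locally exhausted by the pairs
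\[
(\lambda,\mu)=\big(\eta^0(t)+\eta^1(t)x+\eta^2(t)x^2+\gamma(y)+\nu(y)v,\ \nu(y)u_y\big)
\]
with arbitrary smooth functions $\eta^0$, $\eta^1$, $\eta^2$, $\gamma$ and~$\nu$.
The same pairs exhaust the conservation-law characteristics of~\eqref{eq:V} restricted to~$\mathcal E$.
\end{theorem}

\begin{proof}
Each listed pair is a conservation-law characteristic \cite[Section~B]{malt2024}, and every characteristic is a cosymmetry.
It remains to show that there are no other cosymmetries.

With $\hat H:=D_t-D_x^2-2uD_x$, the linearization of~\eqref{eq:V} is
\[
D_yH_-U-2D_x^3V=0,\quad \hat HV-2wU=0.
\]
The formal adjoint of~$H_-$ is $-\hat H$. Hence the equations for cosymmetries are
\[
\hat HD_y\lambda=2w\mu,\quad H_-\mu=2D_x^3\lambda.
\]
They imply that $(U,V)=(\mu,D_y\lambda)$ is the characteristic of a generalized symmetry.
By Theorem~\ref{thm:Gen}, it has the form~\eqref{eq:Lie}.
Subtracting the listed cosymmetry with $\nu=\alpha$ and $\gamma_y=\beta$, we can assume that $\alpha=\beta=0$.

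If $f\ne0$, then $H_-\mu$ involves $u_{20}$ and no other member of its chain.
By~(X), this contradicts $H_-\mu\in\im D_x$.
So $f=0$ and $H_-\mu=gD_x\Xi_-(u)+\frac12g_{tt}$.
Then $2D_x^2\lambda-g\,\Xi_-(u)$ is jet-free.
Since $\Xi_-(u)$ involves $u_{10}$ and no other member of its chain, (X) gives $g=0$.
Thus $\mu=0$ and $D_y\lambda=D_x^3\lambda=0$.
By~(X), $\lambda$ is a polynomial in~$x$ of degree at most two with coefficients depending only on~$t$.
\end{proof}

\end{document}
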